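\documentclass[a4paper,11pt,headings=small,abstract=true]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\diff}{\,\mathrm{d}}
\newcommand{\Eins}{\mathbf{1}}
\renewcommand{\L}{\mathcal{L}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\dual}[1]{\langle #1\rangle}
\DeclareMathOperator{\real}{Re}
\DeclareMathOperator{\spt}{supp}
\DeclareMathOperator{\dist}{dist}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\title{A Logvinenko-Sereda theorem for heat equations in Banach spaces and the critical dimension for null-controllability}
\author{Claude}
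\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We study whether the heat equation on $\R^d$ with values in a Banach space $X$ is null-controllable from thick sets for every bounded potential $V(t,x)\in\L(X)$. We prove that this holds for all Banach spaces if and only if $d\le 7$. For $X=L^q(0,1)$ it holds if and only if
\[
d\,\lvert 1-2/q\rvert\le 7,
\]
and it holds in all dimensions if and only if $X$ has every type below $2$ and every cotype above $2$. The positive results rest on a Logvinenko-Sereda theorem for solutions of $\norm{\partial_tw-\Delta w}_X\le M\norm{w}_X$. The negative results come from solutions with compact support in space. For $2\le d\le6$ the potential enters the logarithm of the control cost with the power $4/(7-d)$, and this power is optimal.
\end{abstract}

\section{Introduction}

This article has two aims. One is an uncertainty principle for solutions of heat equations with operator-valued potentials. The other is to decide for which dimensions and Banach spaces such equations can be steered to zero.

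Given $\rho\in(0,1]$ and $L>0$, call a measurable set $E\subseteq\R^d$ \emph{$(\rho,L)$-thick} if $|E\cap Q|\ge\rho|Q|$ for every cube $Q$ of side length $L$. All cubes are closed and parallel to the axes. We write $\norm{\cdot}_p$ for the norm of $L^p(\R^d;X)$. The following theorem is due to Logvinenko and Sereda \cite{LS} and Kovrijkine \cite{Kov} for $X=\C$, and to Bombach and Tautenhahn \cite{BT} in general.

\begin{theorem}\label{thm:BT}
Let $E$ be $(\rho,L)$-thick. There is $C=C(d,\rho,L)$ such that for every Banach space $X$, every $p\in[1,\infty]$ and every $f\in L^p(\R^d;X)$ with Fourier support in $[-\lambda,\lambda]^d$,
\[
\norm{f}_p\le \e^{C(1+\lambda)}\norm{\Eins_Ef}_p .
\]
\end{theorem}

In \cite{BT} this is applied to normally elliptic operators with \emph{constant} coefficients in $\L(X)$. If $X'$ has the Radon-Nikodym property, the associated parabolic equation is null-controllable from thick sets for $1<p<\infty$, and approximately null-controllable for $p=1$. The geometry of $X$ plays no role in the underlying estimates. We ask whether this persists for variable coefficients, and consider the basic case
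\begin{equation}\label{eq:control}
\partial_ty-\Delta y+V(t,x)y=\Eins_Eu,\qquad y(0)=y_0\in \mathcal X^p=L^p(\R^d;X),
\end{equation}
where $p\in[1,\infty)$ and $V\in L^\infty((0,T)\times\R^d;\L(X))$. The system is \emph{null-controllable} in time $T$ if every $y_0$ admits a control $u\in L^\infty(0,T;\mathcal X^p)$ with $y(T)=0$.

For $X=\C$ the theory goes back to \cite{LR,FI}. If $V=0$, thickness is necessary and sufficient \cite{EV,WWZZ}. Bounded potentials on $\R^d$ and equidistributed balls are treated in \cite{DWZ}. For measurable control sets, see \cite{BM} in the case of time-independent Lipschitz coefficients, and the recent preprints \cite{Zhu,WZ} in the case of bounded space-time potentials. The potential enters the logarithm of the control cost through $\norm V_\infty^{2/3}$ \cite{FZ}, which is optimal for systems \cite{DZZ}. The $L^2$ Carleman estimates and frequency functions of the scalar theory use an inner product. Nor can one reduce to $X=\C$ by applying a functional, as for Theorem~\ref{thm:BT}, since $V$ mixes the components of $y$.

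It turns out that the answer depends on both $X$ and $d$. Our main result, Theorem~\ref{thm:main}, says that \eqref{eq:control} is null-controllable for all bounded potentials and all thick sets
\begin{enumerate}[(a)]
\item in every Banach space, if and only if $d\le7$;
\item in an infinite-dimensional space $L^q$, if and only if $d\,|1-2/q|\le7$;
\item in every dimension, if and only if $X$ has every type below $2$ and every cotype above $2$.
\end{enumerate}
The positive statements give exact null-controllability also for $p=1$, and they do not need the Radon-Nikodym property. In the counterexamples $E$ is the complement of a ball, and even approximate null-controllability fails. To our knowledge, this dependence on the dimension has not been observed before. For $2\le d\le6$, $T\le1$ and $\norm V_\infty\le M$ we bound the control cost in every Banach space by
\[
\exp\bigl(C(T^{-1}+MT+M^{4/(7-d)})\bigr),
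\]
and we show that the power $4/(7-d)$ cannot be lowered.

As an example, take countably many equations
\[
\partial_ty_i-\Delta y_i+\sum\nolimits_jv_{ij}(t,x)y_j=\Eins_Eu_i,\qquad \sum\nolimits_j|v_{ij}(t,x)|\le M,
\]
posed in $X=c_0$. For $d\le7$ all such systems are null-controllable, and for $d\ge8$ some are not. The same threshold holds for $X=C[0,1]$, the space used in \cite{BT} for equations with a parameter. For $d\ge9$ there are counterexamples with time-independent potentials. We do not know whether such potentials can destroy null-controllability when $d=8$.

The positive results follow from Theorem~\ref{thm:LS}, an analogue of Theorem~\ref{thm:BT} in which a differential inequality replaces the condition on the Fourier support. As in Escauriaza \cite{Esc} and Koch and Tataru \cite{KT09}, we pass to the Hermite operator and use a convex Carleman weight with a large parameter $n$. Convexity gains a factor $n^{3/2}$. In place of orthogonality we use smooth spectral cutoffs, which we estimate by the Fefferman-Stein argument for Bochner-Riesz means \cite{Fef,COSY}. In a general Banach space they cost a factor $n^{(d-1)/4}$, and the two factors balance at $d=7$. We obtain a substitute for the logarithmic convexity of Gaussian norms used in \cite{Poon,EFV,PW}. To reach measurable sets we adapt the subdivision argument of Logunov and Malinnikova \cite{LM}, and observability follows by Miller's telescoping series \cite{Mil}. The counterexamples are glued from approximate solutions, in the tradition of Meshkov \cite{Mes}. Here different pieces are placed in different subspaces, so that they cannot cancel.

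\section{Preliminaries}

Banach spaces are complex, measure spaces are $\sigma$-finite, and measurable means strongly measurable. The exponent conjugate to $p$ is $p'$. Our general reference is \cite{HNVW}.

Let $g_j$ be independent standard complex Gaussian variables. The space $X$ has \emph{type} $p_0\in[1,2]$ if the second inequality in
\[
C^{-1}\bigl\lVert(\norm{x_j})_j\bigr\rVert_{\ell^{q_0}}\le\Bigl(\mathbb E\Bigl\lVert\sum\nolimits_j g_jx_j\Bigr\rVert^2\Bigr)^{1/2}\le C\bigl\lVert(\norm{x_j})_j\bigr\rVert_{\ell^{p_0}}
\]
holds for all finite sequences in $X$, and \emph{cotype} $q_0\in[2,\infty]$ if the first one does. The middle term does not increase when a Euclidean contraction is applied to $(x_j)$. By H\"older's inequality, every scalar $J\times J$ matrix $\mathsf T$ therefore satisfies
\begin{equation}\label{eq:matrix}
\norm{\mathsf T}_{\L(\ell^2_J(X))}\le CJ^{1/p_0-1/q_0}\norm{\mathsf T}_{\L(\ell^2_J)} .
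\end{equation}
Let $p_X$ be the supremum of the types of $X$, and $q_X$ the infimum of its cotypes. We say that $X$ \emph{contains $\ell^q_n$ uniformly} if the real spaces $\ell^q_n$, $n\in\N$, embed real-linearly into $X$ with bounded distortion. We use two classical theorems.
\begin{itemize}
\item If $X$ has type $p_0>1$ and cotype $q_0$, then $X'$ has type $q_0'$ and cotype $p_0'$ (Pisier \cite{Pis}).
\item If $\dim X=\infty$, then $X$ contains $\ell_n^{p_X}$ and $\ell_n^{q_X}$ uniformly (Maurey and Pisier \cite{MP}).
\end{itemize}

Let $\nu\in[2,7]$. We call $X$ \emph{$\nu$-admissible} (in dimension $d$) if one of the following holds:
\begin{enumerate}
\item[(A1)] $d\le\nu$;
\item[(A2)] $X$ is an $L^q$-space with $1<q<\infty$ and $d\,|1-2/q|\le\nu$;
\item[(A3)] $X$ has type $p_0$ and cotype $q_0$ with $1/p_0-1/q_0\le 1/(8d(d+1))$.
\end{enumerate}
Each condition passes from $X$ to $X'$. We put
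\[
\alpha=\frac{\nu-1}2\in\Bigl[\frac12,3\Bigr],\qquad \gamma=\frac{7-\nu}{4}\in\Bigl[0,\frac54\Bigr].
\]
Constants $c,C>0$ may change from line to line. They may depend on $d$ and $\nu$, on $q$ in (A2), and on the type and cotype constants in (A3). In case (A1) they do not depend on $X$.

Let $k_t(x)=(4\pi t)^{-d/2}\e^{-|x|^2/(4t)}$. An \emph{$M$-solution} on an interval $I$ is a bounded continuous function $w\colon I\times\R^d\to X$ such that
\begin{equation}\label{eq:duhamel}
w(t)=k_{t-s}*w(s)+\int_s^tk_{t-r}*f(r)\diff r\qquad(s<t\text{ in }I)
\end{equation}
for some measurable $f$ with $\norm{f(t,x)}\le M\norm{w(t,x)}$. Iterating \eqref{eq:duhamel} gives
\begin{equation}\label{eq:dom}
\norm{w(t,x)}\le\e^{M(t-s)}\bigl(k_{t-s}*\norm{w(s,\cdot)}\bigr)(x).
\end{equation}
We also note that for $4\kappa t<1$,
\begin{equation}\label{eq:gauss}
\bigl(k_t*\e^{\kappa|\cdot|^2}\bigr)(x)=(1-4\kappa t)^{-d/2}\exp\Bigl(\frac{\kappa|x|^2}{1-4\kappa t}\Bigr).
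\end{equation}

The Hermite operator $H=-\Delta+|\zeta|^2$ on $L^2(\R^d)$ has eigenvalues $\mu\in d+2\N_0$, with eigenprojections $\Pi_\mu$. The kernel of $\e^{-sH}$ is positive and at most $k_s(\zeta-\zeta')$. Mehler's formula gives
\begin{equation}\label{eq:mehler}
\e^{-sH}(\zeta,\zeta')\le Cs^{-d/2}\exp\Bigl(-\frac{|\zeta-\zeta'|^2}{8s}-\frac{s|\zeta|^2}8\Bigr)\qquad(0<s\le1).
\end{equation}
If $\phi$ is even with Fourier support in $[-R,R]$, then the kernel of $\phi(\sqrt H)$ is supported in $\{|\zeta-\zeta'|\le R\}$, by finite speed of propagation. Finally, for $d\ge2$ and $1\le q\le 2d/(d+2)$ we have \cite{Kar,KT05}
\begin{equation}\label{eq:restriction}
\norm{\Pi_\mu}_{L^q\to L^2}^2\le C\mu^{d(1/q-1/2)-1}.
\end{equation}

\section{Logvinenko-Sereda theorem for vector-valued solutions}

In this section $X$ is $\nu$-admissible. For $M\ge0$ and $T>0$ put
\[
B=MT+M^{4/(7-\nu)}\quad\text{if }\nu<7,\qquad B=MT\quad\text{if }\nu=7 .
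\]

\begin{theorem}\label{thm:LS}
Let $E$ be $(\rho,L)$-thick and $M\ge0$. There is $C_{\mathrm{LS}}\ge1$ with the following property. If $p\in[1,\infty]$, $T\in(0,1]$, and $w$ is an $M$-solution on $[0,T]$ with $w(0)\in L^p(\R^d;X)$, then
\[
\norm{w(T)}_p\le\e^{C_{\mathrm{LS}}N}\norm{\Eins_Ew(T)}_p+\e^{-N}\norm{w(0)}_p
\qquad\text{for all }N\ge C_{\mathrm{LS}}(T^{-1}+B).
\]
If $\nu<7$, then $C_{\mathrm{LS}}$ does not depend on $M$.
\end{theorem}

\begin{example}
Let $d\le7$, and let $w_1,\dots,w_J$ be smooth bounded scalar functions. Put $g=\max_j|w_j|$ and assume only that $|\partial_tw_j-\Delta w_j|\le Mg$. A single $w_j$ need not have any unique continuation property. Nevertheless, Theorem~\ref{thm:LS} with $X=\ell^\infty_J$ shows that the envelope $g$ satisfies the stated inequality, with a constant independent of $J$.
\end{example}

The space $X$ enters the proof only through the next two propositions. The remaining argument is given in the appendix. Fix a smooth function $\chi$ with $\chi=1$ on $(-\infty,-1/4]$ and $\chi=0$ on $[1/4,\infty)$. Let $Y$ be $L^1(\R^d;X)$, $L^q(\R^d;X)$ or $L^2(\R^d;X)$ in the cases (A1), (A2) and (A3), respectively.

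\begin{proposition}\label{prop:cutoff}
Let $d\ge2$, $\lambda\ge1$, $1/2\le h\le\sqrt\lambda$ and $P=\chi((H-\lambda)/h)$. Then for all $r\ge0$,
\[
\norm{P\e^{rH}}_{\L(Y)}\le C(\lambda/h)^\alpha\e^{(\lambda+h)r},\qquad
\norm{(1-P)\e^{-rH}}_{\L(Y)}\le C(\lambda/h)^\alpha\e^{-(\lambda-h)r}.
\]
\end{proposition}

\begin{proposition}\label{prop:convex}
There are $c_1,n_0,C>0$ such that the following holds. Let $z\in\R^d$, $0<a<\theta_0$, let $w$ be an $M$-solution on $[a-\theta_0,0]$, and put
\begin{equation}\label{eq:G}
G(\theta)=\sup_{x\in\R^d}\e^{-|x-z|^2/(8\theta)}\norm{w(a-\theta,x)},\qquad a\le\theta\le\theta_0 .
\end{equation}
If $n\ge n_0$ and $M\theta_0\le c_1n^{\gamma-1}$, then
\[
G(\theta)\le n^C\Bigl[(\theta/\theta_0)^{n/8}G(\theta_0)+(\theta/a)^nG(a)\Bigr].
\]
\end{proposition}

\begin{proof}[Proof of Proposition~\ref{prop:cutoff}]
Put $\omega(\mu)=h+|\mu-\lambda|$. We claim that
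\begin{equation}\label{eq:mult}
\norm{F(H)}_{\L(Y)}\le C(\lambda/h)^\alpha
\end{equation}
for every smooth $F$ on $[0,\infty)$ with
\begin{equation}\label{eq:symbol}
|F^{(k)}(\mu)|\le\omega(\mu)^{-k}(1+\mu/\lambda)^{-1}\qquad(0\le k\le d).
\end{equation}

Let us first deduce the proposition. Write $\chi_-=\chi((\cdot-\lambda)/h)$ and $\chi_+=1-\chi_-$. On the support of $\chi_\mp$ we have $\e^{\pm r(\mu-\lambda)}\le\e^{rh-r\omega/2}$. Moreover, $r^k\e^{-r\omega/4}\le C\omega^{-k}$, and $\e^{-r\omega/4}\le C(1+\mu/\lambda)^{-1}$ if $r\ge1/\lambda$. Hence \eqref{eq:symbol} holds, up to a factor $C\e^{rh}$, for $\chi_-\e^{r(\mu-\lambda)}$ if $r\ge0$, and for $\chi_+\e^{-r(\mu-\lambda)}$ if $r\ge1/\lambda$. For $r\le1/\lambda$ we use $\norm{(1-P)\e^{-rH}}\le1+\norm P$.

\emph{Cases (A1) and (A2).} Replacing $\nu$ by $\min\{\nu,d\}$ only strengthens \eqref{eq:mult}, so assume $\nu\le d$. Define $q_1\in[1,2d/(d+2)]$ by $d(2/q_1-1)=\nu$. It suffices to prove \eqref{eq:mult} on the scalar space $L^{q_1}(\R^d)$. Indeed, in case (A1) we have $q_1=1$, and operators on $L^1$ extend to $L^1(\R^d;X)$ with the same norm. In case (A2) we have $q_1\le q\le q_1'$, and we use duality, interpolation and Fubini's theorem.

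Let $1\le b\le\Lambda$. Suppose first that $F$ is supported in an interval $I\subseteq[0,\Lambda]$ of length at most $b$, and that $|F^{(k)}|\le b^{-k}$ for $k\le d$. We show
\begin{equation}\label{eq:bump}
\norm{F(H)}_{L^{q_1}\to L^{q_1}}\le C(\Lambda/b)^\alpha .
\end{equation}
Put $R=\sqrt\Lambda/b$ and $\phi(t)=F(t^2)$, so that $|\phi^{(k)}|\le CR^k$. A Littlewood-Paley decomposition gives $\phi=\sum_{j\ge0}\phi_j$, where $\phi_j$ is even, has Fourier support in $[-2^jR,2^jR]$, and satisfies
\[
|\phi_j(t)|\le C2^{-jd}\bigl(1+R\dist(t,\spt\phi)\bigr)^{-d}.
\]
The quantity $R\dist(\sqrt\mu,\spt\phi)$ is at least $\dist(\mu,I)/(3b)$ for $\mu\le4\Lambda$, and at least $R\sqrt\mu/2$ for $\mu>4\Lambda$. By orthogonality and \eqref{eq:restriction},
\[
\norm{\phi_j(\sqrt H)}^2_{L^{q_1}\to L^2}\le C\sum_{\mu\in d+2\N_0}|\phi_j(\sqrt\mu)|^2\mu^{\nu/2-1}\le C2^{-2jd}\,b\,\Lambda^{\nu/2-1}.
\]
Now split $\R^d$ into cubes of side $2^jR$. The support of the kernel and H\"older's inequality yield
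\[
\norm{\phi_j(\sqrt H)}_{L^{q_1}\to L^{q_1}}\le C(2^jR)^{\nu/2}\,2^{-jd}\bigl(b\Lambda^{\nu/2-1}\bigr)^{1/2}=C2^{-j(d-\nu/2)}(\Lambda/b)^\alpha .
\]
Summation over $j$ proves \eqref{eq:bump}.

If $F$ satisfies \eqref{eq:symbol}, decompose it smoothly into pieces on which $\omega$ is comparable to $b_j=2^{j+2}h$, $j\ge0$. Apply \eqref{eq:bump} with $b=b_j$ and $\Lambda=\lambda+b_j$. Since $\alpha>0$,
\[
\norm{F(H)}_{L^{q_1}\to L^{q_1}}\le C\sum_{j\ge0}(1+\lambda/b_j)^\alpha(1+b_j/\lambda)^{-1}\le C(\lambda/h)^\alpha .
\]

\emph{Case (A3).} Suppose first that $|F|\le1$ and $\spt F\subseteq[0,\Lambda]$ with $\Lambda\ge1$. Take a grid of mesh $\Lambda^{-d-1}$. The number of its cubes that meet $\{|\zeta|\le\Lambda^{d+1}\}$ is $J\le C\Lambda^{2d(d+1)}$. Let $\mathsf A$ replace a function by its mean on each of these cubes, and by zero elsewhere. This is a contraction on $Y$.

A normalized eigenfunction $e$ with eigenvalue at most $\Lambda$ satisfies $\norm{\nabla e}_2^2+\norm{\zeta e}_2^2\le\Lambda$. Hence $\norm{e-\mathsf Ae}_2\le C\Lambda^{-d-1/2}$ by Poincar\'e's inequality. There are at most $C\Lambda^d$ such functions in an orthonormal eigenbasis, so $F(H)-\mathsf AF(H)\mathsf A$ has trace norm at most $C$. Its norm on $Y$ is then at most $C$, because rank-one operators on $L^2$ extend to $Y$ with the same norm. Applying \eqref{eq:matrix} to $\mathsf AF(H)\mathsf A$, we obtain $\norm{F(H)}_{\L(Y)}\le C\Lambda^{1/4}$.

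If $F$ satisfies \eqref{eq:symbol}, cut it at the points $2^j\lambda$. This gives
\[
\norm{F(H)}_{\L(Y)}\le C\sum_{j\ge0}2^{-j}(2^j\lambda)^{1/4}\le C\lambda^{1/4}\le C(\lambda/h)^\alpha.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:convex}]
If $d=1$, we add a dummy variable and use (A1) in dimension two. This does not change $G$. So let $d\ge2$. Substitute $\theta=\theta_0\e^{-4s}$, where $0\le s\le s_1$ and $\theta_0\e^{-4s_1}=a$, and put
\[
v(s,\zeta)=\e^{-ds-|\zeta|^2/2}\,w\bigl(a-\theta,z+2\sqrt\theta\,\zeta\bigr).
\]
Then $G(\theta)=\e^{ds}\norm{v(s)}_\infty$. By \eqref{eq:duhamel} and Mehler's formula, $v\in C([0,s_1];Y)$ is a mild solution of
\[
\partial_sv+Hv=g,\qquad\norm{g(s,\zeta)}\le\varepsilon\e^{-4s}\norm{v(s,\zeta)},\qquad\varepsilon=4M\theta_0\le4c_1n^{(1-\alpha)/2}.
\]
We take $c_1\le1/4$ and $n_0\ge2d$. Then $\varepsilon\le n$, and it suffices to show
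\begin{equation}\label{eq:goal}
\norm{v(s)}_\infty\le n^C\bigl(\e^{-ns}\norm{v(0)}_\infty+\e^{4n(s_1-s)}\norm{v(s_1)}_\infty\bigr).
\end{equation}
Put $s_0=1/n$. For $s\le2s_0$, \eqref{eq:goal} follows from $\norm{v(s)}_\infty\le\e^{\varepsilon s}\norm{v(0)}_\infty$. So we may assume $s_1>2s_0$.

\emph{Step 1: a Carleman estimate in $Y$.} Choose $n_*\in[2n,2n+2]$ such that $n_*-d$ is an odd integer. Put
\[
A(s)=n\e^{-s},\qquad\psi(s)=n_*s+A(s),\qquad F(s)=\e^{\psi(s)}\norm{v(s)}_Y,\qquad F^*=\max_{[s_0,s_1]}F .
\]
Note that $n\le\psi'\le4n$. Fix $s\in[s_0,s_1]$. For any $P$ as in Proposition~\ref{prop:cutoff}, Duhamel's formula gives
\begin{equation}\label{eq:repr}
\begin{split}
v(s)={}&(1-P)\e^{(s_0-s)H}v(s_0)+\int_{s_0}^s(1-P)\e^{(\sigma-s)H}g(\sigma)\diff\sigma\\
&+P\e^{(s_1-s)H}v(s_1)-\int_s^{s_1}P\e^{(\sigma-s)H}g(\sigma)\diff\sigma .
\end{split}
\end{equation}
Let $K(\sigma)$ be the norm of the operator acting at time $\sigma$ in \eqref{eq:repr}, multiplied by $\e^{\psi(s)-\psi(\sigma)}$. We choose $P$, depending on $s$, so that
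\begin{equation}\label{eq:K}
K\le Cn^\alpha,\qquad\int_{s_0}^{s_1}K(\sigma)\e^{-4\sigma}\diff\sigma\le Cn^{(\alpha-1)/2}.
\end{equation}

If $A(s)\ge64$, take $\lambda=\psi'(s)$ and $h=A(s)^{1/2}\in[8,\sqrt\lambda]$. With $r=\sigma-s$,
\[
\psi(\sigma)-\psi(s)-\lambda r=h^2(\e^{-r}-1+r)\ge\tfrac13h^2\min\{r^2,|r|\}\ge2h|r|-3 .
\]
Thus $K(\sigma)\le C(n/h)^\alpha\e^{-h|r|}$. Since $h\ge8$, the integral in \eqref{eq:K} is at most
\[
Cn^\alpha h^{-1-\alpha}\e^{-4s}=Cn^{(\alpha-1)/2}\e^{(1+\alpha)s/2-4s}\le Cn^{(\alpha-1)/2}.
\]

If $A(s)<64$, take $h=1/2$. The two choices $\lambda=n_*\mp1/2$ give the same operator $P$, because $n_*$ has distance $1$ from the spectrum. We use the first choice for $\sigma>s$ and the second for $\sigma<s$. This gives $K(\sigma)\le Cn^\alpha\e^{A(s)-A(\sigma)}$. Since $\int_\R\e^{-A(\sigma)-4\sigma}\diff\sigma=6n^{-4}$, \eqref{eq:K} holds again.

By \eqref{eq:repr} and \eqref{eq:K}, $F(s)\le Cn^\alpha(F(s_0)+F(s_1))+Cc_1F^*$. For small $c_1$ it follows that
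\begin{equation}\label{eq:carleman}
F^*\le Cn^\alpha\bigl(F(s_0)+F(s_1)\bigr).
\end{equation}

\emph{Step 2: passage to the supremum norm.} As in \eqref{eq:dom}, $\norm{v(s+s_0,\cdot)}\le C\e^{-s_0H}\norm{v(s,\cdot)}$ pointwise. By \eqref{eq:mehler},
\begin{gather*}
\norm{v(s+s_0)}_Y\le Cn^d\norm{v(s)}_\infty,\qquad\norm{v(s+s_0)}_\infty\le Cn^d\norm{v(s)}_Y,\\
\norm{\Eins_{\{|\zeta|>n\}}v(s+s_0)}_Y\le C\e^{-n/8}\norm{v(s)}_Y .
\end{gather*}
On an interval of length $s_0$ the weight $\psi$ varies by at most $4$. Hence
\[
F(s_0)\le Cn^d\e^{\psi(0)}\norm{v(0)}_\infty,\qquad F(s_1)\le Cn^d\e^{\psi(s_1)}\norm{v(s_1)}_\infty+C\e^{-n/8}F^* .
\]
Insert this into \eqref{eq:carleman} and absorb the last term, which is possible for large $n_0$. For $s\ge2s_0$ we get
\[
\e^{\psi(s)}\norm{v(s)}_\infty\le Cn^dF^*\le Cn^{\alpha+2d}\bigl(\e^{\psi(0)}\norm{v(0)}_\infty+\e^{\psi(s_1)}\norm{v(s_1)}_\infty\bigr).
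\]
Together with $n\le\psi'\le4n$, this gives \eqref{eq:goal}.
\end{proof}

\section{Control theory for heat equations with operator-valued potentials}

We say that $X$ is \emph{controllable in dimension $d$} if \eqref{eq:control} is null-controllable for all $T>0$, all $p\in[1,\infty)$, all thick sets $E\subseteq\R^d$ and all $V\in L^\infty((0,T)\times\R^d;\L(X))$.

\begin{theorem}\label{thm:main}
\begin{enumerate}[(a)]
\item If $d\le7$, every Banach space is controllable in dimension $d$. If $d\ge8$, the spaces $c_0$, $C[0,1]$ and $\ell^{17}$ are not.
\item An infinite-dimensional $L^q$-space, $1\le q\le\infty$, is controllable in dimension $d$ if and only if $d\,|1-2/q|\le7$.
\item A Banach space $X$ is controllable in every dimension if and only if $p_X=q_X=2$.
\end{enumerate}
\end{theorem}

The proof is completed at the end of this section.

\subsection{Observability estimate}

\begin{theorem}\label{thm:obs}
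Under the assumptions of Theorem~\ref{thm:LS},
\[
\norm{w(T)}_p\le\e^{C(1/T+B)}\int_0^T\norm{\Eins_Ew(t)}_p\diff t,
\]
where $C$ depends only on $C_{\mathrm{LS}}$.
\end{theorem}

\begin{proof}
The integrand is lower semicontinuous, hence measurable. Put $b=C_{\mathrm{LS}}+1$ and $\kappa=1+1/(2b)$, and let
\[
t_j=\kappa^{-j}T,\qquad\delta_j=(t_j-t_{j+1})/2,\qquad N_j=C'\kappa^j(1/T+B).
\]
Choose $C'$ so that $N_j\ge2C_{\mathrm{LS}}(1/\delta_j+B)$. Then $\e^{MT}$ and $1/\delta_j$ are at most $\e^{N_j/2}$. For $t\in[t_j-\delta_j,t_j]$ we have $\norm{w(t_j)}_p\le\e^{MT}\norm{w(t)}_p$. Apply Theorem~\ref{thm:LS} on $[t_{j+1},t]$ and average over these $t$. Since $(b+1/2)N_j=bN_{j+1}$, the result is
\[
\e^{-bN_j}\norm{w(t_j)}_p-\e^{-bN_{j+1}}\norm{w(t_{j+1})}_p\le\int_{t_{j+1}}^{t_j}\norm{\Eins_Ew(t)}_p\diff t .
\]
The norms $\norm{w(t_j)}_p$ are bounded, so summation over $j\ge0$ proves the claim.
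\end{proof}

\subsection{Null-controllability}

The mild solution $y\in C([0,T];\mathcal X^p)$ of \eqref{eq:control} is defined by \eqref{eq:duhamel} with $f=\Eins_Eu-Vy$. Let $z$ be a mild solution of the adjoint equation
\begin{equation}\label{eq:adjoint}
-\partial_tz-\Delta z+V'z=0
\end{equation}
which is bounded in $L^{p'}(\R^d;X')$. The two Duhamel formulas and Fubini's theorem give
\begin{equation}\label{eq:duality}
\dual{z(t),y(t)}=\dual{z(0),y_0}+\int_0^t\dual{z(s),\Eins_Eu(s)}\diff s .
\end{equation}
Recall that $\mathcal X^p$ is norming for $L^{p'}(\R^d;X')$, for every $X$ \cite[Proposition~1.3.1]{HNVW}.

\begin{theorem}\label{thm:control}
Let $X$ be $\nu$-admissible, $E$ thick, $p\in[1,\infty)$, $T\in(0,1]$ and $\norm V_\infty\le M$. For every $y_0\in\mathcal X^p$ there is a control $u$ with $y(T)=0$ and
\[
\norm u_{L^\infty(0,T;\mathcal X^p)}\le\e^{C(1/T+B)}\norm{y_0}_p .
\]
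The constant $C$ does not depend on $T$, $p$, $V$ or $y_0$. If $\nu<7$, it does not depend on $M$.
\end{theorem}

\begin{proof}
Let $C$ be the constant of Theorem~\ref{thm:obs} for $X'$, and put $K=\e^{C(2/T+B)}$. We first show that controls of norm at most $K\norm{y_0}_p$ make $\norm{y(T)}_p$ arbitrarily small.

Let $0<\varepsilon<T/2$ and $T_1=T-\varepsilon$. Let $\mathcal C$ be the convex set of all $k_\varepsilon*y(T_1)$ obtained from such controls. Suppose that $0\notin\overline{\mathcal C}$. Then $\inf_{\mathcal C}\real\varphi>0$ for some $\varphi\in(\mathcal X^p)'$. Define $g\colon\R^d\to X'$ by
\[
\dual{g(x),\xi}=\varphi\bigl(k_\varepsilon(\cdot-x)\xi\bigr)\qquad(\xi\in X).
\]
This function is bounded and uniformly continuous, and $\varphi(k_\varepsilon*f)=\int\dual{g,f}$ for simple $f\in\mathcal X^p$. By the norming property, $g\in L^{p'}(\R^d;X')$, and the identity extends to all of $\mathcal X^p$.

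Picard iteration gives a solution $z\in C([0,T_1];L^{p'}(\R^d;X'))$ of \eqref{eq:adjoint} with $z(T_1)=g$, and $z(T_1-\cdot)$ is an $M$-solution. We use \eqref{eq:duality}, optimize over controls that are step functions in time, and apply Theorem~\ref{thm:obs}:
\[
\inf_{\mathcal C}\real\varphi\le\norm{y_0}_p\Bigl(\norm{z(0)}_{p'}-K\int_0^{T_1}\norm{\Eins_Ez(t)}_{p'}\diff t\Bigr)\le0 .
\]
This contradiction shows $0\in\overline{\mathcal C}$. If we put $u=0$ on $[T_1,T]$, then $\norm{y(T)-k_\varepsilon*y(T_1)}_p\le\varepsilon M\sup_t\norm{y(t)}_p$. The supremum is bounded independently of $\varepsilon$, so $y(T)$ can indeed be made arbitrarily small.

Apply this successively on the intervals $[(1-2^{-j})T,(1-2^{-j-1})T]$, $j\ge0$. At the end of each interval, make the state smaller than $2^{-j}$, and so small that the next control obeys the bound for the first one. The resulting control satisfies the asserted estimate, and $y(T)=0$ by continuity.
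\end{proof}

\subsection{Counterexamples and optimality of the cost}

\begin{theorem}\label{thm:counter}
Suppose that $X'$ contains $\ell^q_n$ uniformly for some $q\in[1,\infty]$. Let $D=d\,|1-2/q|$, $E=\{|x|\ge1\}$ and $p\in[1,\infty)$.
\begin{enumerate}[(a)]
\item Let $D>7$. There are a bounded continuous $V\colon\R\times\R^d\to\L(X)$ and $y_0\in\mathcal X^p$ such that $\norm{y(T)}_p\ge1$ for all $T>0$ and all controls. The operators $V(t,x)$ have rank at most one and vanish for $x\in E$. If $(d-1)|1-2/q|>7$, then $V$ can be chosen independent of $t$.
\item Let $D\le7$ and $0<\sigma<4/(7-D)$, where $4/0=\infty$. For every large $M$ there are $V$ and $y_0$ with $\norm V_\infty\le M$ and $\norm{y_0}_p=1$, such that every null-control in a time $T\le1$ has norm at least $\exp(M^\sigma)$.
\end{enumerate}
\end{theorem}

Every finite-dimensional real normed space embeds with distortion $2$ into some $\ell^\infty_n$. If $q=\infty$, we may therefore replace $q$ by a large finite number. From now on $q<\infty$ and $0<\beta<(D+1)/2$. We begin with scalar approximate solutions.

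\begin{lemma}\label{lem:quasi}
There is $C$ such that for all $\eta\in\R^d$ and $\ell>0$ there is a real $g\in C_c^\infty(\R\times\{|x|<\ell\})$ with $\norm g_{L^q}=1$ and
\[
\norm{\e^{-\eta\cdot x}(\partial_t-\Delta)(\e^{\eta\cdot x}g)}_{L^q}\le C\ell^{-2}(1+\ell|\eta|)^{2-\beta}.
\]
If $d\ge2$ and $2\beta<(d-1)|1-2/q|+1$, the same holds for a function $g$ of $x$ alone, with norms in $L^q(\R^d)$.
\end{lemma}

\begin{proof}
If $\ell|\eta|$ is bounded, a rescaled bump function will do. So let $\ell|\eta|$ be large. Put $(k,b)=(d,0)$ for the first assertion and $(k,b)=(d-1,1/4)$ for the second. On $\R\times\R^k$ consider
\[
\mathcal P=\partial_t-b\partial_t^2-\Delta-1,\qquad\text{with symbol}\quad \mathfrak p(\tau,\xi)=\mathrm i\tau+b\tau^2+|\xi|^2-1 .
\]
It suffices to find, for large $R$, a smooth $v\ne0$ supported in the open ball of radius $R$ with
\begin{equation}\label{eq:quasi}
\norm{\mathcal Pv}_{L^q}\le CR^{-\beta}\norm v_{L^q}.
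\end{equation}
Indeed, $v$ may then be taken real, since $\mathcal P$ has real coefficients. Let $R=\ell|\eta|/3$. For the first assertion put $g=v(|\eta|^2t,|\eta|(x+2t\eta))$. For the second, rotate $\eta$ to the positive $x_1$-axis and put $g=v(-|\eta|x_1/2,|\eta|x')$, where $x=(x_1,x')$. In both cases the conjugated operator becomes $|\eta|^2\mathcal P$, and it remains to normalize $g$.

Fix a nonzero $a\in C_c^\infty((1,2))$, a radial $\phi\in C_c^\infty(\R^k)$ with $\phi=1$ on $\{|\xi|\le2\}$, and a small $\varepsilon>0$. For large $r$ define $K$ by
\[
\widehat K(\tau,\xi)=a(r\tau)\phi(\xi)/\mathfrak p(\tau,\xi).
\]
Then $\norm{\mathcal PK}_{L^1}$ does not depend on $r$. The support of $\widehat K$ has measure at most $C/r$, and $|\mathfrak p|\ge1/r$ on it. So derivatives of order $j$ of $\widehat K$ are $O(r^{1+j})$, and
\begin{equation}\label{eq:decay}
|K(t,x)|+|\nabla_{t,x}K(t,x)|\le C_j\bigl(1+|(t,x)|/r\bigr)^{-j}\qquad(j\in\N).
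\end{equation}
Plancherel's theorem gives $\norm K_{L^2}\ge c$, because $\int|\phi/\mathfrak p|^2\diff\xi\ge cr$ for $1\le r\tau\le2$. In polar coordinates, the radial integral of $|\phi/\mathfrak p|$ is $O(\log r)$. The decay of the Fourier transform of the surface measure on the sphere therefore gives
\begin{equation}\label{eq:pointwise}
|K(t,x)|\le Cr^{-1}(\log r)\,|x|^{-(k-1)/2}.
\end{equation}
It follows that the integral of $|K|^2$ over $\{|x|\le r^{1-2\varepsilon}\}$ tends to zero as $r\to\infty$: use \eqref{eq:pointwise} for $|t|\le r^{1+\varepsilon}$ and \eqref{eq:decay} for the other $t$. Outside this set, $|K|\le Cr^{-(k+1)/2+k\varepsilon}$. With $q_*=\min\{q,q'\}$ we conclude that
\[
c\le\norm K_{L^{q_*}}^{q_*}\bigl(r^{-(k+1)/2+k\varepsilon}\bigr)^{2-q_*},\qquad\text{so}\qquad\norm K_{L^{q_*}}\ge cr^{(k+1)(1/q_*-1/2)-k\varepsilon}.
\]

Let $\widehat{f_0}=\tilde a(r\tau)\tilde\phi(\xi)$, where $\tilde a$ and $\tilde\phi$ are fixed test functions equal to $1$ on the supports of $a$ and $\phi$. Then $K*f_0=K$ and $\norm{f_0}_{L^{q_*}}=Cr^{1/q_*-1}$. So the norm of convolution with $K$ on $L^{q_*}$, and by duality on $L^q$, is at least
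\[
\Theta=cr^{(k|1-2/q|+1)/2-k\varepsilon}.
\]
Cut $K$ off smoothly at scale $r^{1+\varepsilon}$, and call the result $K_0$. By \eqref{eq:decay}, $\norm{K-K_0}_{L^1}+\norm{\mathcal PK_0}_{L^1}\le C$. Hence there is $f\ne0$ with $\norm{K_0*f}_{L^q}\ge c\Theta\norm f_{L^q}$. Split $f$ along cubes of side $r^{1+\varepsilon}$. The convolutions of the pieces with $K_0$ have boundedly overlapping supports, so we may assume that $f$ is supported in one such cube, centered at the origin.

Now $v=K_0*f$ is supported in a ball of radius $R=Cr^{1+\varepsilon}$, and $\norm{\mathcal Pv}_{L^q}\le C\norm f_{L^q}\le C\Theta^{-1}\norm v_{L^q}$. For small $\varepsilon$ this is \eqref{eq:quasi}.
\end{proof}

The next proposition produces vector-valued functions whose norm is prescribed up to constants.

\begin{proposition}\label{prop:glue}
Let the Banach space $Z$ contain $\ell^q_n$ uniformly. Let $\Omega\subseteq\R^d$ be open and $\Phi\in C^2(\Omega;\R)$. Let $\ell\colon\Omega\to(0,\infty)$ be $\frac1{100}$-Lipschitz, with $\ell\le\frac1{100}\dist(\cdot,\R^d\setminus\Omega)$ and $\ell^2|\nabla^2\Phi|$ bounded. Then there is a smooth $w\colon\R\times\Omega\to Z$ with
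\[
c\,\e^{\Phi}\le\norm w\le C\e^{\Phi},\qquad\norm{\partial_tw-\Delta w}\le C\mathcal E\e^{\Phi},\qquad\mathcal E=\ell^{-2}(1+\ell|\nabla\Phi|)^{2-\beta}.
\]
If $\e^\Phi$ and $\mathcal E$ are bounded, then \eqref{eq:duhamel} holds for $w$ and $f=\partial_tw-\Delta w$, both extended by zero. Under the second assumption of Lemma~\ref{lem:quasi}, $w$ can be chosen independent of $t$.
\end{proposition}

\begin{proof}
Choose a maximal disjoint family of balls with centers $x_j\in\Omega$ and radii $\ell_j/3$, where $\ell_j=\ell(x_j)$. The concentric balls $B_j$ of radius $\ell_j$ cover $\Omega$. The balls $3B_j$ lie in $\Omega$, are locally finite there, and have bounded overlap. Put $\eta_j=\nabla\Phi(x_j)$ and $\Phi_j(x)=\Phi(x_j)+\eta_j\cdot(x-x_j)$. On $3B_j$ we have $|\Phi-\Phi_j|+\ell_j|\nabla\Phi-\eta_j|\le C$. In particular, $\mathcal E$ is comparable to $\mathcal E(x_j)$ there.

Let $g_j$ be given by Lemma~\ref{lem:quasi} for $\eta_j$ and $\ell_j$. Periodize it in time, with an integer period $T_j$ so large that the translates have disjoint supports. For $\delta_j$ with $1/\delta_j\in\N$, let $\Gamma_j$ be the finite set $\delta_j\Z^{1+d}\cap([0,T_j)\times2B_j)$, and put
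\[
W_j(t,x)=\e^{\Phi_j(x)}\delta_j^{(1+d)/q}\bigl(g_j(t-t',x-x')\bigr)_{(t',x')\in\Gamma_j}\in\ell^q(\Gamma_j).
\]
This function vanishes for $x\notin3B_j$. Riemann sums of a continuous function with compact support converge uniformly with respect to shifts of the grid. For small $\delta_j$ we thus have
\[
\norm{W_j}\le2\e^{\Phi_j},\qquad\norm{(\partial_t-\Delta)W_j}\le C\mathcal E(x_j)\e^{\Phi_j},\qquad\norm{W_j}\ge\tfrac12\e^{\Phi_j}\ \text{ on }\R\times B_j .
\]

Next we embed the spaces $\ell^q(\Gamma_j)$ into $Z$ by Mazur's method. A subspace of $Z$ of finite real codimension $k$ contains $\ell^q_n$ with the same distortion as $Z$ does. Indeed, it contains a nonzero vector from each of $n$ disjoint blocks of length $k+1$ in a copy of $\ell^q_{n(k+1)}$. So we can choose embeddings $I_j\colon\ell^q(\Gamma_j)\to Z$ with $\norm\xi\le\norm{I_j\xi}\le C\norm\xi$ inductively, as follows. After step $j$, pick finitely many unit functionals which norm the sum of the first $j$ ranges up to a factor $2$. Then place all later ranges in their common kernel. For finite sums of vectors $z_i$ from the range of $I_i$, this ensures
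\[
\Bigl\lVert\sum\nolimits_{i\le j}z_i\Bigr\rVert\le2\Bigl\lVert\sum\nolimits_iz_i\Bigr\rVert,\qquad\text{and hence}\qquad\max_j\norm{z_j}\le4\Bigl\lVert\sum\nolimits_iz_i\Bigr\rVert .
\]

The function $w=\sum_jI_jW_j$ therefore satisfies the lower bound. The upper bounds follow from the bounded overlap. Each summand satisfies Duhamel's formula, and so does the sum, by dominated convergence. In the time-independent case we omit the variable $t$ throughout.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
Let $w$ be given by Proposition~\ref{prop:glue} with $Z=X'$, for a weight specified below. Put $z(t)=w(-t)$ and $f=-\partial_tz-\Delta z$. A partition of unity gives a continuous $e\colon\R\times\Omega\to X$ with $\norm e\le1$ and $\real\dual{z,e}\ge\norm z/2$. If $z$ does not depend on $t$, we choose $e$ independent of $t$ too. Define
\[
V\xi=-\frac{\dual{f,\xi}}{\dual{z,e}}\,e\qquad(\xi\in X)
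\]
on $\R\times\Omega$, and $V=0$ elsewhere. Then $\norm V\le C\mathcal E$ and $V'z=-f$. Thus $z$ solves \eqref{eq:adjoint}, provided $\e^\Phi$ and $\mathcal E$ are bounded.

(a) Here we can take $\beta>4$. Choose $m$ with $m(\beta-4)>4$. Let $\Omega$ be the open unit ball, and put $\delta=1-|x|^2$, $\Phi=-\delta^{-m}$ and $\ell=c\delta^{1+m/2}$ with small $c$. The assumptions of Proposition~\ref{prop:glue} hold, and $1+\ell|\nabla\Phi|$ is comparable to $\delta^{-m/2}$. Hence
\[
\mathcal E\le C\delta^{m(\beta-4)/2-2},
\]
which tends to zero at $\partial\Omega$. So $V$ is bounded and continuous. Since $z$ vanishes on $E$, \eqref{eq:duality} shows that $\dual{z(T),y(T)}=\dual{z(0),y_0}$ for every control. As $z(0)\ne0$ and $\sup_t\norm{z(t)}_{p'}<\infty$, a suitable $y_0$ has the asserted property. If $(d-1)|1-2/q|>7$, we use the time-independent $w$.

(b) Now $\beta<4$. Choose $\beta$ so that $\kappa=4/(4-\beta)>2\sigma$. Let $\Omega=\R^d$, $\Phi=-\dual x^\kappa$ and $\ell=c\dual x^{1-\kappa/2}$, where $\dual x=(1+|x|^2)^{1/2}$. Then $\mathcal E\le C\dual x^{\kappa(4-\beta)/2-2}=C$. As in \cite{DZZ}, we rescale. The function $z_\Lambda(t,x)=z(\Lambda^2t,\Lambda x)$ solves \eqref{eq:adjoint} with a potential of norm at most $C\Lambda^2$. For large $\Lambda$,
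\[
\sup_t\norm{\Eins_Ez_\Lambda(t)}_{p'}\le\e^{-\Lambda^\kappa/2}\norm{z_\Lambda(0)}_{p'} .
\]
Take $\Lambda=c\sqrt M$ and a unit vector $y_0$ with $|\dual{z_\Lambda(0),y_0}|\ge\norm{z_\Lambda(0)}_{p'}/2$. By \eqref{eq:duality}, every null-control has norm at least $\e^{\Lambda^\kappa/2}/2$. This exceeds $\exp(M^\sigma)$ for large $M$.
\end{proof}

In particular, the power of $M$ in Theorem~\ref{thm:control} is optimal for $X=\ell^q$ whenever $\nu=d\,|1-2/q|\in[2,7)$. To separate it from the terms $1/T$ and $MT$, take $T=M^{-1/2}$. For $\nu=7$ no power of $M$ suffices.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
It is enough to control in times $T\le1$. So all positive assertions follow from Theorem~\ref{thm:control} with $\nu=7$. For $q\in\{1,\infty\}$ in (b) we use (A1).

The negative assertions follow from Theorem~\ref{thm:counter}(a). The duals of $c_0$ and $C[0,1]$ contain $\ell^1$. The dual of an infinite-dimensional $L^q$-space contains $\ell^{q'}$, and $|1-2/q'|=|1-2/q|$. This covers $\ell^{17}$, since $8\cdot15/17>7$. Finally, let $(p_X,q_X)\ne(2,2)$. Then $\dim X=\infty$. By Pisier's theorem and $X\subseteq X''$, we also have $(p_{X'},q_{X'})\ne(2,2)$. By the Maurey-Pisier theorem, $X'$ contains $\ell^q_n$ uniformly for some $q\ne2$. Hence $X$ is not controllable in dimensions $d>7/|1-2/q|$.
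\end{proof}

\appendix
\section{Proof of Theorem~\ref{thm:LS}}

We shift time so that $w$ is defined on $[-T,0]$. For a cube $Q$ with center $z_Q$ and side length $\ell$, put $m(Q)=\max_Q\norm{w(0,\cdot)}$. Let $c_0\in(0,1]$ be a small constant, fixed below. We call $Q$ \emph{$N$-good} if
\begin{equation}\label{eq:size}
\ell^2/N\le T/2,\qquad M\ell^2\le c_0N^\gamma,
\end{equation}
and
\begin{equation}\label{eq:good}
\norm{w(t,x)}\le m(Q)\exp\bigl(N+N|x-z_Q|^2/\ell^2\bigr)\qquad(x\in\R^d,\ -\ell^2/N\le t\le0).
\end{equation}
Since $\gamma\ge0$, an $N$-good cube is $N'$-good for every $N'\ge N$. We call $Q$ \emph{hereditarily $N$-good} if all cubes contained in $Q$ are $N$-good.

\begin{lemma}\label{lem:good}
There are constants $c_0$, $C_1$, $N_1\ge N_0\ge1$ and an integer $K\ge2$ such that the following holds for every $N$-good cube $Q$ of side $\ell$.
\begin{enumerate}[(i)]
\item If $N\ge N_0$, then $Q$ is hereditarily $C_1N$-good. Moreover, $m(Q)\le(2\ell/\ell')^{C_1N}m(Q')$ for every cube $Q'\subseteq Q$ of side $\ell'$.
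\item If $N\ge N_1$ and $Q$ is divided into $K^d$ equal cubes, then one of them is hereditarily $N/2$-good.
\end{enumerate}
\end{lemma}

\begin{proof}
If $m(Q)=0$, then $w$ vanishes for $-\ell^2/N\le t\le0$ and the claims are trivial. So let $m(Q)>0$. Let $z\in Q$, $\theta_0=\ell^2/(16N)$ and $0<a\le\theta_0/2$, and define $G$ by \eqref{eq:G}. Note that $M\theta_0\le N$. By \eqref{eq:dom} and \eqref{eq:gauss},
\begin{equation}\label{eq:forward}
\norm{w(0,x)}\le2^{d/2}\e^{N}G(\theta)\exp\Bigl(\frac{|x-z|^2}{4(\theta+a)}\Bigr)\qquad(a\le\theta\le\theta_0).
\end{equation}
From \eqref{eq:good} and \eqref{eq:forward} we get
\begin{equation}\label{eq:start}
G(\theta_0)\le\e^{CN}m(Q),\qquad m(Q)\le\e^{CN}G(\theta_0/2),
\end{equation}
with $C$ independent of $c_0$. Thus $G(\theta_0)\le2^{n/16}G(\theta_0/2)$, where $n$ is a fixed multiple of $N$.

By \eqref{eq:size}, we can fix $c_0$ so that Proposition~\ref{prop:convex} applies with both $n$ and $8n$, provided $N_0$ is large. Use it first with $n$ and $\theta=\theta_0/2$. The term containing $G(\theta_0)$ can be absorbed, and we obtain $G(\theta_0)\le(\theta_0/a)^nG(a)$. Inserting this into the inequality for $8n$ gives
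\begin{equation}\label{eq:doubling}
G(\theta)\le N^C(\theta/a)^{CN}G(a)\qquad(a\le\theta\le\theta_0).
\end{equation}
Now \eqref{eq:forward} with $\theta=2a$ shows that
\[
\e^{-|x-z|^2/(8a)}\norm{w(0,x)}\le\e^{CN-|x-z|^2/(24a)}G(a).
\]
So the supremum defining $G(a)$ is attained at a point $x_*$ with $|x_*-z|^2\le C_2Na/4$, for some constant $C_2\ge32$. By \eqref{eq:doubling}, for $-a\le t\le0$,
\begin{equation}\label{eq:peak}
\norm{w(t,x)}\le N^C\exp\Bigl(\frac{CN|t|}a+\frac{|x-z|^2-|x_*-z|^2}{8a}\Bigr)\norm{w(0,x_*)}.
\end{equation}

(i) Take $z=z_{Q'}$ and $a=\ell'^2/(C_2N)$. Then $x_*\in Q'$, and \eqref{eq:peak} shows that $Q'$ is $C_1N$-good for a large constant $C_1\ge C_2$. Since $G(a)\le m(Q')$, the bound for $m(Q)$ follows from \eqref{eq:start} and \eqref{eq:doubling}.

(ii) Take $z=z_Q$ and $a=\ell^2/(C_2N)$, so that $|x_*-z|\le\ell/2$. Let $Q'$ be a cube of the subdivision that contains $x_*$. Put $\ell'=\ell/K$, $\xi=|x-z_{Q'}|/\ell'$ and $\varepsilon=1/(2C_1)$. Then
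\[
|x-z|^2-|x_*-z|^2\le|x-x_*|^2+\ell|x-x_*|\le C\ell^2K^{-1}(1+\xi^2).
\]
For large $K$ we have $\ell'^2/(\varepsilon N)=C_2a/(\varepsilon K^2)\le a$. For $-\ell'^2/(\varepsilon N)\le t\le0$, \eqref{eq:peak} therefore gives
\[
\norm{w(t,x)}\le m(Q')\exp\Bigl(C\log N+\frac{CN}{\varepsilon K^2}+\frac{CN}K(1+\xi^2)\Bigr).
\]
If $K$ and $N_1$ are large, the exponent is at most $\varepsilon N(1+\xi^2)$. Also \eqref{eq:size} holds for $\ell'$ and $\varepsilon N$ once $K\ge1/\varepsilon$. Thus $Q'$ is $\varepsilon N$-good. We take $N_1\ge N_0/\varepsilon$ and apply (i) to $Q'$.
\end{proof}

\begin{lemma}\label{lem:remez}
For every $\rho\in(0,1]$ there is $C_\rho$ such that the following holds. If $N\ge N_0$, $Q$ is $N$-good, and $S\subseteq Q$ is measurable with $|S|\ge\rho|Q|$, then
\[
m(Q)\le\frac{\e^{C_\rho N}}{|S|}\int_S\norm{w(0,x)}\diff x .
\]
\end{lemma}

\begin{proof}
It suffices to prove this with the supremum over $S$ in place of the mean. Indeed, one can then apply the result to the subset of $S$ where $\norm{w(0,\cdot)}$ is at most twice its mean.

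\emph{Step 1: reduction to bounded $N$.} Put $n_j=2^{-j}C_1N$ and $Q_0=Q$. We construct nested cubes $Q_j$ which are hereditarily $n_j$-good. Suppose that $Q_j$ is given and $n_j\ge N_1$. Subdivide it $l_j$ times, each cube being split into $K^d$ equal parts. Apply Lemma~\ref{lem:good}(ii) to every cube of every generation. Among the final cubes, the proportion of those that are not hereditarily $n_{j+1}$-good is then at most $(1-K^{-d})^{l_j}$.

Choose $l_j\le C(j+\log(2/\rho))$ so that this proportion is at most $2^{-j-2}\rho$. Then there is a hereditarily $n_{j+1}$-good cube $Q_{j+1}$ in the last generation with
\[
\frac{|S\cap Q_{j+1}|}{|Q_{j+1}|}\ge\frac{|S\cap Q_j|}{|Q_j|}-2^{-j-2}\rho .
\]
By Lemma~\ref{lem:good}(i), $m(Q_j)\le(2K^{l_j})^{C_1n_j}m(Q_{j+1})$. We stop when $n_j<N_1$. Since $\sum_jl_jn_j\le C_\rho N$, the last cube $Q_*$ is hereditarily $N_1$-good and satisfies
\begin{equation}\label{eq:last}
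|S\cap Q_*|\ge\rho|Q_*|/2,\qquad m(Q)\le\e^{C_\rho N}m(Q_*).
\end{equation}
Its side length obeys $M\ell_*^2\le c_0N_1^\gamma$. Let $\delta=\delta(\rho)>0$ be chosen below. Subdivide a bounded number of further times, and keep a cube in which $S$ has maximal density. By Lemma~\ref{lem:good}(i), we may thus assume $M\ell_*^2\le\delta$, at the price of increasing $C_\rho$ in \eqref{eq:last}.

\emph{Step 2: approximation by an entire function.} We may assume $m(Q_*)>0$. After parabolic scaling and normalization, $Q_*$ is the unit cube centered at $0$, $m(Q_*)=1$ and $M\le\delta$. Put $t_1=1/(8N_1)$ and $g=k_{t_1}*w(-t_1)$. By \eqref{eq:good}, \eqref{eq:duhamel} and \eqref{eq:gauss}, we have $\norm{w(0,\cdot)-g}\le C\delta$ on $Q_*$. Moreover, $g$ extends to an entire function on $\C^d$, with local bounds depending only on $d$ and $N_1$. If $C\delta\le1/2$, there is a unit functional $\varphi\in X'$ with $\max_{Q_*}|\varphi\circ g|\ge1/2$.

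Consider all scalar entire functions $\tilde g$ which obey these local bounds and satisfy $\max_{Q_*}|\tilde g|\ge1/2$. There is $c_\rho\in(0,1]$ such that
\[
|\{x\in Q_*:|\tilde g(x)|\le c_\rho\}|<\rho/2
\]
for all of them. Otherwise Montel's theorem would give a nonzero entire function vanishing on a subset of $Q_*$ of measure at least $\rho/2$. Hence $\norm g>c_\rho$ at some point of $S\cap Q_*$. If $C\delta\le c_\rho/2$, then $\norm{w(0,\cdot)}\ge c_\rho/2$ at this point. Together with \eqref{eq:last}, this proves the lemma.
\end{proof}

We now conclude the proof of Theorem~\ref{thm:LS}. We may assume $\rho\le1/2$. Tile $\R^d$ with cubes $Q$ of side $L$, and put
\[
W(Q)=\e^{MT}T^{-d/2}\sup_{z\in Q}\int_{\R^d}\e^{-|x-z|^2/(L^2+4)}\norm{w(-T,x)}\diff x .
\]
By Schur's test, the $\ell^p$-norm of $(W(Q))_Q$ is at most $C\e^{MT}T^{-d/2}\norm{w(-T)}_p$.

Let $Q'\subseteq Q$ be a cube of side $\ell$, and let $N\ge N_0$ satisfy \eqref{eq:size}. If $Q'$ is not $N$-good, then \eqref{eq:good} fails at some point with $t\ge-T/2$. In that case \eqref{eq:dom} and $T\le1$ give $m(Q')\le\e^{-N}W(Q)$. If $Q'$ is $N$-good, Lemma~\ref{lem:remez} applies. In either case, for every measurable $S\subseteq Q'$ with $|S|\ge\rho|Q'|$,
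\begin{equation}\label{eq:local}
m(Q')\le\frac{\e^{CN}}{|S|}\int_S\norm{w(0,x)}\diff x+\e^{-N}W(Q).
\end{equation}

If $\nu<7$, take $Q'=Q$ and $S=E\cap Q$. Condition \eqref{eq:size} holds for all $N\ge C(1/T+B)$, because $1/\gamma=4/(7-\nu)$. For these $N$, H\"older's inequality gives
\begin{equation}\label{eq:cell}
m(Q)\le\e^{CN}\norm{\Eins_{E\cap Q}w(0)}_p+\e^{-N}W(Q).
\end{equation}

If $\nu=7$, choose $k\in\N$ with $M(L/k)^2\le c_0$, and divide $Q$ into $k^d$ equal cubes. In one of them $E$ has density at least $\rho$. It is joined to each of the others by a chain of at most $2dk$ cubes of side $L/k$ in $Q$, in which consecutive cubes share half of their volume. By \eqref{eq:local}, consecutive cubes satisfy
\[
m(Q'')\le\e^{CN}m(Q')+\e^{-N}W(Q)\qquad\text{for all }N\ge C/T .
\]
Two such inequalities combine to one of the same form, with a larger constant in the first exponent: use the later one with $2N$ and the earlier one with $2(C+1)N$. Hence \eqref{eq:cell} holds again, now with $C$ depending on $M$.

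Finally, replace $N$ by $2N$ in \eqref{eq:cell} and take $\ell^p$-norms over $Q$. This yields
\[
\norm{w(0)}_p\le\e^{CN}\norm{\Eins_Ew(0)}_p+C\e^{MT}T^{-d/2}\e^{-2N}\norm{w(-T)}_p .
\]
If $C_{\mathrm{LS}}$ is large and $N\ge C_{\mathrm{LS}}(1/T+B)$, then $C\e^{MT}T^{-d/2}\le\e^N$. This proves Theorem~\ref{thm:LS}.\qed

\begin{thebibliography}{99}
\small
\bibitem{BT} C.~Bombach and M.~Tautenhahn. A Logvinenko-Sereda theorem for vector-valued functions and application to control theory. arXiv preprint, 2024.
\bibitem{BM} N.~Burq and I.~Moyano. Propagation of smallness and control for heat equations. \emph{J. Eur. Math. Soc.} 25, 2023.
\bibitem{COSY} P.~Chen, E.~M.~Ouhabaz, A.~Sikora, and L.~Yan. Restriction estimates, sharp spectral multipliers and endpoint estimates for Bochner-Riesz means. \emph{J. Anal. Math.} 129, 2016.
\bibitem{DWZ} Y.~Duan, L.~Wang, and C.~Zhang. Observability inequalities for the heat equation with bounded potentials on the whole space. \emph{SIAM J. Control Optim.} 58, 2020.
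\bibitem{DZZ} T.~Duyckaerts, X.~Zhang, and E.~Zuazua. On the optimality of the observability inequalities for parabolic and hyperbolic systems with potentials. \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 25, 2008.
\bibitem{EV} M.~Egidi and I.~Veseli\'c. Sharp geometric condition for null-controllability of the heat equation on $\R^d$ and consistent estimates on the control cost. \emph{Arch. Math.} 111, 2018.
\bibitem{Esc} L.~Escauriaza. Carleman inequalities and the heat operator. \emph{Duke Math. J.} 104, 2000.
\bibitem{EFV} L.~Escauriaza, F.~J.~Fern\'andez, and S.~Vessella. Doubling properties of caloric functions. \emph{Appl. Anal.} 85, 2006.
\bibitem{Fef} C.~Fefferman. A note on spherical summation multipliers. \emph{Israel J. Math.} 15, 1973.
\bibitem{FZ} E.~Fern\'andez-Cara and E.~Zuazua. The cost of approximate controllability for heat equations: the linear case. \emph{Adv. Differential Equations} 5, 2000.
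\bibitem{FI} A.~V.~Fursikov and O.~Yu.~Imanuvilov. \emph{Controllability of Evolution Equations}. Seoul National University, 1996.
\bibitem{HNVW} T.~Hyt\"onen, J.~van Neerven, M.~Veraar, and L.~Weis. \emph{Analysis in Banach Spaces}, Vols.~I and II. Springer, 2016 and 2017.
\bibitem{Kar} G.~E.~Karadzhov. Riesz summability of multiple Hermite series in $L^p$ spaces. \emph{Math. Z.} 219, 1995.
\bibitem{KT05} H.~Koch and D.~Tataru. $L^p$ eigenfunction bounds for the Hermite operator. \emph{Duke Math. J.} 128, 2005.
\bibitem{KT09} H.~Koch and D.~Tataru. Carleman estimates and unique continuation for second order parabolic equations with nonsmooth coefficients. \emph{Comm. Partial Differential Equations} 34, 2009.
\bibitem{Kov} O.~Kovrijkine. Some results related to the Logvinenko-Sereda theorem. \emph{Proc. Amer. Math. Soc.} 129, 2001.
\bibitem{LR} G.~Lebeau and L.~Robbiano. Contr\^ole exact de l'\'equation de la chaleur. \emph{Comm. Partial Differential Equations} 20, 1995.
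\bibitem{LM} A.~Logunov and E.~Malinnikova. Quantitative propagation of smallness for solutions of elliptic equations. \emph{Proc. Int. Congr. Math. (Rio de Janeiro)}, Vol.~III, 2018.
\bibitem{LS} V.~N.~Logvinenko and Ju.~F.~Sereda. Equivalent norms in spaces of entire functions of exponential type. \emph{Teor. Funkci\u\i{} Funkcional. Anal. i Prilo\v zen.} 20, 1974.
\bibitem{MP} B.~Maurey and G.~Pisier. S\'eries de variables al\'eatoires vectorielles ind\'ependantes et propri\'et\'es g\'eom\'etriques des espaces de Banach. \emph{Studia Math.} 58, 1976.
\bibitem{Mes} V.~Z.~Meshkov. On the possible rate of decay at infinity of solutions of second order partial differential equations. \emph{Math. USSR-Sb.} 72, 1992.
\bibitem{Mil} L.~Miller. A direct Lebeau-Robbiano strategy for the observability of heat-like semigroups. \emph{Discrete Contin. Dyn. Syst. Ser. B} 14, 2010.
\bibitem{PW} K.~D.~Phung and G.~Wang. An observability estimate for parabolic equations from a measurable set in time and its applications. \emph{J. Eur. Math. Soc.} 15, 2013.
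\bibitem{Pis} G.~Pisier. Holomorphic semi-groups and the geometry of Banach spaces. \emph{Ann. of Math.} 115, 1982.
\bibitem{Poon} C.-C.~Poon. Unique continuation for parabolic equations. \emph{Comm. Partial Differential Equations} 21, 1996.
\bibitem{WWZZ} G.~Wang, M.~Wang, C.~Zhang, and Y.~Zhang. Observable set, observability, interpolation inequality and spectral inequality for the heat equation in $\R^n$. \emph{J. Math. Pures Appl.} 126, 2019.
\bibitem{WZ} M.~Wang and C.~Zhang. Observability from measurable sets for heat equations with bounded space-time potentials. arXiv:2611.16811, 2026.
\bibitem{Zhu} X.~Zhu. Observability from measurable sets for one-dimensional heat equations with bounded spacetime potentials. arXiv:2610.05704, 2026.
\end{thebibliography}
\end{document}
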